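\documentclass[12pt, reqno]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Realizable GKM graphs of rank two and a parity obstruction in dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
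\maketitle

\begin{abstract}
We characterize the abstract GKM graphs with labels in $\Z^2/\pm1$ that come from $T^2$-manifolds with vanishing odd rational cohomology. In valence at least four, these are exactly the graphs that occur as the one-skeleton of some closed oriented $T^2$-manifold, so that the only obstruction beyond orientability is one bordism class. In valence four this class is a parity count of certain polygons. It can be non-zero, so that, unlike in dimension six, orientable graphs need not be realizable.
\end{abstract}

\section{Introduction}
In \cite{GKZ22}, Goertsches, Konstantis and Zoller solved the realization problem for abstract GKM graphs in dimension $6$. A $3$-valent graph with labels in $\Z^2/\pm1$ belongs to a rational GKM manifold precisely when its cohomology satisfies Poincar\'e duality, and this is equivalent to orientability of the graph (\cite{GKZ26}, see also \cite{W23}). In higher dimensions the problem is stated as open in \cite{GKZs} and \cite{GKZ26}. The closest results concern special fiber bundles of graphs \cite{GKWZ}, an obstruction for \emph{integer} GKM manifolds \cite{GKZ24}, and the realization of fixed point data without any cohomological condition \cite{CGK}.

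We treat graphs of every valence for the torus $T=T^2$, the case to which any GKM action can be restricted. Our first result says that equivariant formality comes for free once the graph can be closed up at all.

\begin{theorem}\label{main}
For an effective $T^2$-GKM graph $\Gamma$ of valence $n\geq4$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is the graph of a rational GKM manifold.
\item $\Gamma$ describes the one-skeleton of a closed oriented $T$-manifold of dimension $2n$.
\item $\Gamma$ is orientable, and the boundary of its thickening bounds a compact oriented $T$-manifold with finite stabilizers.
\end{enumerate}
\end{theorem}

In dimension $8$ the last condition can be read off the graph. Call a cycle of edges with labels in $2\Z^2$ an \emph{even polygon}. Its \emph{kind} is the pair of classes in $\Z^2/2\Z^2$ of the two transverse labels. It is \emph{twisted} if a transverse label, transported once around it, returns with the opposite sign (see Definition~\ref{def:twist}).

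\begin{theorem}\label{eight}
An effective $4$-valent $T^2$-GKM graph is the graph of a rational GKM manifold if and only if it is orientable and has an even number of twisted even polygons of each of the three kinds.
\end{theorem}

\begin{theorem}\label{counter}
For $n=4$ and for every $n\geq6$ there is an orientable $n$-valent $T^2$-GKM graph which is not the one-skeleton of any closed oriented $T^2$-manifold of dimension $2n$.
\end{theorem}

By \cite{GKZ26}, these graphs have free equivariant cohomology and satisfy Poincar\'e duality. We do not evaluate the bordism class completely for $n\geq5$, and we do not claim that our realizations are simply connected.

The method starts from an idea of Wardenski \cite{W24}. He thickens the graph, extends the action locally to $T^n$, and then performs equivariant surgery stratum by stratum. In his setting the local extensions fit together, which allows a comparison with a torus manifold. For $T^2$ they have monodromy, but the power maps of the local tori survive it, and we use these in place of the torus manifold. A second difficulty is that strata with finite stabilizer can have more than half the dimension, so that surgery spheres cannot avoid them by general position.

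Section~\ref{prelim} recalls the thickening. Section~\ref{class} builds a space classifying all strata and their normal data, in the spirit of Browder and Quinn \cite{BQ}. In Section~\ref{power} the power maps yield a target for surgery over this space, by the principle that purity implies formality \cite{S77,GNPR}. Section~\ref{bord} solves the resulting bordism problem, following Conner and Floyd \cite{CF}. The surgery, which uses the methods of Sullivan, Wall and Kreck \cite{S77,Wa,K99}, is done in Section~\ref{suff} and proves Theorem~\ref{main}. The other two theorems are shown in Section~\ref{nec}.

\section{Preliminaries}\label{prelim}
Manifolds are smooth, and corners are smoothed tacitly. Coefficients are rational unless stated otherwise. We put $T=T^2$, $R=H^*(BT)$, $k=n-1\geq3$ and $d=2k$. The subgroup of $m$-torsion in $T$ is $T[m]$. For a $T$-space $N$ we write $N^*=N/T$, and $N_T$ for the Borel construction. If all stabilizers are finite, we identify $H^*(N^*)$ with $H_T^*(N)$.

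\subsection{GKM graphs and their thickenings}
A \emph{GKM graph} $\Gamma$ is a finite connected $n$-valent graph without loops, with labels $\alpha(e)\in\Z^2/\pm1$ that are pairwise linearly independent at each vertex. It has to admit a connection $\nabla$ with
\begin{equation}\label{conn}
\alpha(\nabla_ef)=\pm(\alpha(f)+c\,\alpha(e)),\qquad c\in\Z.
\end{equation}
We assume that $\Gamma$ is \emph{effective}, meaning that the labels at a vertex generate $\Z^2$. As in \cite{GKZ22}, a \emph{rational GKM manifold} is a closed connected orientable $T$-manifold with $H^{odd}=0$ and finitely many fixed points, whose one-skeleton is a finite union of invariant $2$-spheres.

We recall the thickening from \cite{GZ,GKZ22} and \cite[Section 3]{W24}. Choosing signs for the labels at a vertex $v$ gives a representation $\rho_v$ on $\C^n$ with coordinates $z_f$. Let $U_v$ be the part of the closed unit polydisk where at most one coordinate has modulus $\geq1/2$. For an edge $e$ from $v$ to $w$, glue the face $|z_e|=1$ of $U_v$ to the corresponding face of $U_w$ by
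\[
z_{\bar e}=z_e^{-1},\qquad z_{\nabla_ef}=z_fz_e^c,
\]
conjugating those coordinates where the chosen signs require it. The result is a $T$-manifold whose one-skeleton $M_1$ is the union of spheres described by $\Gamma$. The \emph{thickening} $U$ is a compact invariant regular neighborhood of $M_1$, and $X=\partial U$. All stabilizers on $X$ are finite, and $\dim X^*=d-1$.

In any $2n$-dimensional $T$-manifold with one-skeleton $M_1$, a neighborhood of $M_1$ is glued in the same way, by some $\ker\alpha(e)$-linear isometries of the normal spaces. These isometries form a connected set, because the identity component of $\ker\alpha(e)$ fixes no normal vector. So this neighborhood is equivariantly diffeomorphic to $U$.

The graph is \emph{orientable} if $U$ is. We assume this from now on, and choose the signs so that all $U_v$ are positively oriented. We identify $TU$ with the bundle glued from the $U_v\times\C^n$ by the diagonal matrices with entries $-z_e^{-2}$ and $z_e^c$, followed by the above conjugations and permutation. The remaining terms in the derivative of the gluing map are multiples of the $z_f$. They can be scaled to zero, and they do not affect the normal directions of any isotropy submanifold.

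\subsection{Cohomology of the thickening}
Let $A$ be the equivariant graph cohomology, that is, the kernel of the difference map $\bigoplus_vR\to\bigoplus_eR/\alpha(e)$. It is a free $R$-module \cite[Remark 4.2]{GKZ26}. By the Mayer--Vietoris sequence, $H_T^{even}(U)=A$, and $H_T^{odd}(U)$ is the cokernel of the same map, shifted by one.

\begin{lemma}\label{cohU}
The Thom classes $\Th_e$ of the edges are linearly independent in $A^d$. The restriction $H_T^*(U)\to H^*(X^*)$ is onto, and its kernel lies in $A^{\geq d}$.
\end{lemma}
\begin{proof}
The Thom isomorphisms for vertices and open edges give an exact sequence
\[
0\to\bigoplus_vR\,\Th_v\to H_T^*(U,X)\to\bigoplus_e(R/\alpha(e))\,\Th_e\to0 .
\]
So $H^*_T(U,X)$ lives in even degrees $\geq d$, and it suffices to show that it injects into $H_T^*(U)$. Suppose that $\sum g_e\Th_e+\sum h_v\Th_v$ vanishes at all vertices. At an end of $e$, the label $\alpha(e)$ divides all these Thom classes except $\Th_e$, so it divides $g_e$. Hence the class lies in the left term, on which restriction to the vertices is injective.
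\end{proof}

\section{A classifying space for isotropy strata}\label{class}
A \emph{type} $s=(H,\rho)$ is a closed subgroup $H\subset T$ with a faithful homomorphism $\rho\colon H\to\SO(2n)$, up to conjugation. We write $Z_s$ for the centralizer of $\rho$, $c_s$ for the codimension of its fixed space, and $d_s=d-c_s$. The type is
\begin{itemize}
\item \emph{finite} if $H$ is finite and $d_s\geq0$;
\item a \emph{point type} if it is finite and $d_s=0$;
\item \emph{toral} if $\rho$ factors through a maximal torus.
\end{itemize}
A \emph{family} is a finite set of types closed under $(H,\rho)\mapsto(H_u,\rho|_{H_u})$, where $H_u$ is the stabilizer of a vector $u$. The family generated by $s$ is $\gen s$. Throughout, $\cL$ is a family consisting of the types of $U$ and some further finite types.

Let $\cC$ be the set of triples $(H,\rho,u)$, where $\rho$ is a homomorphism of a type in $\cL$ and $u\in\R^{2n}$ is orthogonal to its fixed space. To topologize it, we let each isotypic component $u_\chi$ range over a one-point compactification. A triple with infinite components is identified with $(K,\rho|_K,u_K)$, where
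\[
K=\bigcap_{u_\chi=\infty}\ker\chi
\]
and $u_K$ is the sum of the components on which $K$ acts non-trivially. Thus $\cC$ is a compact $\SO(2n)$-space. It is obtained by attaching, for each $s\in\cL$, one \emph{cell}, which is a bundle of products of spheres over $\SO(2n)/Z_s$.

The \emph{isotropy type} of $(H,\rho,u)$ is $(H_u,\rho|_{H_u})$. For a subfamily $\cF$, let $\cC_\cF$ be the set of triples with isotropy type in $\cF$. For a type $s$ with group $K$, let $O_s$ consist of the triples such that $K\subset H$ and $\rho|_K$ has type $s$. On $O_s$ we write $u=u^K+u_K$. Let $\bar C_s\subset O_s$ be given by $u_K=0$, and let $C_s\subset\bar C_s$ be the set of triples of isotropy type $s$.

\begin{lemma}\label{cells}
The sets $\cC_\cF$ and $O_s$ are open, $\bar C_s$ is closed, and $O_s$ is a vector bundle over $\bar C_s$ with fiber coordinate $u_K$. The set $C_s$ is open in $\bar C_s$ and admits an equivariant deformation retraction onto $\SO(2n)/Z_s$.
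\end{lemma}
\begin{proof}
On a cell that meets it, $O_s$ is given by the finiteness of all $u_\chi$ with $\chi|_K\neq1$, and $\bar C_s$ by their vanishing. The isotropy group is the intersection of the kernels of all $\chi$ with $u_\chi\neq0$. This proves everything but the last claim. For that, multiply $u$ by $t\in[1,\infty]$. This is continuous on $C_s$ at $t=\infty$: the non-zero components, whose kernels intersect in $K$, stay non-zero nearby, and all components are discarded in the limit.
\end{proof}

Put $\cU=BT\times(E\SO(2n)\times_{\SO(2n)}\cC)$, and define $\cU_\cF$ accordingly. Let $s$ be maximal in $\cF$. Then $\cU_\cF$ is the union of $\cU_{\cF\setminus s}$ and a vector bundle over a space homotopy equivalent to $B(T\times Z_s)$, and the two meet in the complement of the zero section. Hence, for every fibration $B\to\cU$,
\begin{equation}\label{layer}
H_j(B_\cF,B_{\cF\setminus s})\cong H_{j-c_s}\big(B|_{B(T\times Z_s)};\Q^w\big),
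\end{equation}
where $w$ is the orientation character of that bundle. We call these groups \emph{layers}.

\begin{lemma}\label{even}
The space $\cU$ is simply connected, and $H_{odd}(\cU_\cF)=0$. For a finite type $s$, the group $H^{d_s}(B(T\times Z_s);\Q^w)$ vanishes unless $s$ is toral. Its elements are the products of the Euler classes of all non-trivial real isotypic components with polynomials in $R$, in the Chern classes of the complex components and in the Pontryagin classes of the real ones.
\end{lemma}
\begin{proof}
The trivial type contributes $BT\times B\SO(2n)$, and $c_s\geq2$ for all others. So van Kampen's theorem gives the first claim.

The group $Z_s$ is the product of unitary groups and $S(\prod_\chi\Or(\ell_\chi))$, where $\chi$ runs over the real characters in $\rho$, including the trivial one. The cohomology with coefficients in $\Q^w$ is the $w$-eigenspace in the cohomology of the identity component. Over the polynomial ring in the statement, it is generated by two classes: the Euler class of the fixed space, and the product of the other real Euler classes. Each of them exists only if the ranks involved are even, and then $c_s$ is even. So all layers lie in even degrees. The first generator has degree $d_s+2$, and the second exists only for toral types.
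\end{proof}

\begin{definition}
Let $N$ be a $T$-manifold with an oriented Euclidean $T$-bundle $E$ of rank $2n$ and an equivariant isomorphism $TN\oplus\R^a\cong E\oplus\R^b$. An invariant section $\sigma(x)=(H_x,\rho_x,u_x)$ of the associated $\cC$-bundle is \emph{adapted} if the following hold for all $x$, with $K$ the stabilizer of $x$.
\begin{enumerate}
\item The isotropy type of $\sigma(x)$ has group $K$, and $\rho_x|_K$ is the isotropy representation on $E_x$.
\item Near $x$, both $\rho|_K$ and $u_K$ are smooth, and the derivative of $u_K$ normal to $N^K$ is the given identification with the non-trivial part of $E_x$.
\end{enumerate}
We call all these data a \emph{structure} on $N$.
\end{definition}

A structure orients $N$ and defines a map $\tau\colon N_T\to\cU$. This map respects types and pulls the Thom classes in \eqref{layer} back to the Thom classes of the strata. On the normal bundle of a stratum with group $K$, we have the adapted \emph{standard section} $\xi\mapsto(K,\rho,\xi)$, where $\rho$ is the isotropy representation at the foot point.

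\begin{lemma}\label{straight}
Near a compact subset of a stratum, an adapted section can be deformed through adapted sections into the standard one. If $N$ is compact with types in $\cL$, then any adapted section near $\partial N$ extends to $N$.
\end{lemma}
\begin{proof}
Averaging gives an equivariant identification of $E$ with its pullback from the stratum under which $\rho|_K$ is constant in the normal directions. By the second condition, $u_K$ then identifies a neighborhood with a neighborhood of the zero section in the normal bundle. Now multiply $u^K$ by a factor which is $\infty$ near the compact set and $1$ further away. By Lemma~\ref{cells} this is a continuous deformation. It changes neither $\rho|_K$ nor $u_K$, so it preserves both conditions.

For the extension, take a stratum of maximal type. Make the section standard along it within a collar, and extend by the standard section over its normal disk bundle. Then remove the interior of that bundle and induct on the number of types.
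\end{proof}

The thickening carries a structure with $E=TU$. On $U_v$ it is
\begin{equation}\label{secU}
\sigma(z)=\big(T,\rho_v,(\kappa(z_f))_f\big),\qquad\kappa(z)=\frac z{1-|z|^2}.
\end{equation}
On the face $|z_e|=1$ the group becomes $\ker\alpha(e)$ and the coordinate $z_e$ is discarded. So these sections fit together by \eqref{conn}, and they are adapted.

\section{Power maps and a target for surgery}\label{power}
We write $\cU_\Q$ for the rationalization of $\cU$.

\begin{lemma}\label{factor}
The map $\tau\colon U_T\to\cU_\Q$ factors up to homotopy through a simply connected rational space $Y$ such that $H^*(Y)$ maps isomorphically onto $A\subset H_T^*(U)$.
\end{lemma}
\begin{proof}
We may replace $U$ by $M_1$. Let $N=T^n\rtimes W_n$ be the normalizer of the maximal torus in $\SO(2n)$, where $W_n$ acts on $\C^n$ by permutations and conjugations. Let $\cC'\subset\cC$ consist of the triples for which $\rho$ has values in $T^n$. The frame bundle of $TU$ over $M_1$ reduces to an $N$-bundle $P$, and \eqref{secU} is an equivariant map $P\to\cC'$, with $T$ acting trivially on the target. So $\tau$ factors through the map of Borel constructions
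\[
(M_1)_T\simeq P_{T\times N}\longrightarrow\cC'_{T\times N}.
\]

Let $\phi$ be the endomorphism of $T\times N$ which cubes $T\times T^n$ and fixes $W_n$. On $\cC'$, put $\phi(H,\rho,u)=(H,\rho,u^3)$, cubing each complex coordinate. On each hemisphere of $M_1$, let $\phi$ cube the coordinate $\kappa(z_e)$. On the equators this is $z\mapsto z^3$. The transition functions of $P$ satisfy $g(z^3)=\phi(g(z))$, so $\phi$ lifts to $P$, and it commutes with $P\to\cC'$.

By the description of $H_T^*(U)$ in Section~\ref{prelim}, $\phi$ acts on $H_T^{2j}(M_1)$ and $H_T^{2j+1}(M_1)$ by $3^j$. Filter $\cC'_{T\times T^n}$ as in \eqref{layer}. Its layers are Thom spaces of sums of line bundles over $B(T\times T^n)$, on whose cohomology $\phi$ acts by $3^j$ in degree $2j$. Passing to $W_n$-invariants, $\cC'_{T\times N}$ has no odd cohomology, and $3^j$ is the only eigenvalue in degree $2j$. Now apply Lemma~\ref{weights} of the appendix.
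\end{proof}

We fix such a factorization for the family of types of $U$, and use it for every larger $\cL$. Make $Y\to\cU_\Q$ a fibration and pull it back to $\hat B\to\cU$. Then $\hat B\to Y$ is a rational homology equivalence. The fiber is a connected nilpotent rational space, and so it is acyclic modulo every prime. Let $\cU^{fin}$ and $B$ be the parts of $\cU$ and $\hat B$ given by the finite types. The map $\tau$ for $X$ comes with a lift to $B$.

\begin{lemma}\label{homB}
The map $H_j(B)\to H_j(Y)$ is an isomorphism for $j<d$. In particular, $H_{d-1}(B)=0$.
\end{lemma}
\begin{proof}
The omitted types are those of edges, with $c_s=d$, and of vertices, with $c_s=d+2$. So $H^j(\hat B,B)=0$ for $j<d$, and $H^d(\hat B,B)$ has one generator for each edge type. On $U_T$ this generator restricts to a signed sum of the $\Th_e$ of that type. By Lemma~\ref{cohU}, $H^d(\hat B,B)\to H^d(\hat B)$ is therefore injective.
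\end{proof}

\section{Some statements about bordism}\label{bord}
Let $\cF$ be a family of finite types. We denote by $\Omega_j(\cF)$ the bordism group of closed structured manifolds $N$ with types in $\cF$ and $\dim N^*=j$. The group $\Omega_j^{rel}(\cF)$ is the relative bordism group of compact ones with a lift of $\tau$ to $B$ on the boundary.

For a finite type $s=(H,\rho)$, put $G_s=(T\times Z_s)/H$, where $H$ is embedded as the graph of $\rho$. On a stratum $\Sigma$ of type $s$, the frames of $E$ in which the isotropy representation is $\rho$ form a principal $G_s$-bundle over $\Sigma^*$. The fixed part of $E$ is stably the tangent bundle of $\Sigma^*$. The maps $\Sigma_T\to\Sigma^*$ and $B(T\times Z_s)\to BG_s$ have fiber $BH$, so they induce equivalences on spaces of maps to $Y$ and to $\cU_\Q$. In particular we obtain $BG_s\to\cU_\Q$. If $B_s\to BG_s$ is the pullback of $Y$, then lifts of $\tau$ over $\Sigma$ amount to lifts of $\Sigma^*\to BG_s$ to $B_s$.

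\begin{lemma}\label{hurewicz}
Fundamental classes give isomorphisms
\[
\Omega_j(\cF)\otimes\Q\cong H_j(\cU_\cF),\qquad\Omega_j^{rel}(\cF)\cong H_j(\cU_\cF,B_\cF).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{straight}, removing a maximal type $s$ leads to the usual Conner--Floyd exact sequences. Their third terms are the bordism groups of strata of type $s$. These are the homotopy groups of a Thom spectrum over $BG_s$, respectively of the relative Thom spectrum of $(BG_s,B_s)$. The former are rationally $H_*(BG_s;\Q^w)$. The relative spectrum is acyclic modulo every prime and bounded below. It is thus already rational, with homotopy groups $H_*(BG_s,B_s;\Q^w)$. Compare with \eqref{layer} and use the five lemma.
\end{proof}

The relative group is a rational vector space, whereas closed structured manifolds only give a lattice in $H_d(\cU_\cF)$. We produce the missing denominators from orbits whose stabilizer is larger than the section records.

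\begin{definition}
Let $H'\subset T$ be finite, let $V$ be a complex $k$-dimensional representation of $H'$ without fixed vectors, and put $\rho'=V\oplus\R^2$. Let $H\subset H'$ contain the stabilizers of all non-zero vectors of $V$. An \emph{exceptional piece} is $T\times_{H'}D(V)$ with the section $v\mapsto(H,\rho'|_H,v_H)$.
\end{definition}

This section is adapted away from the central orbit. From now on, structured manifolds of dimension $2n$ may contain finitely many exceptional pieces. They still have a map $\tau$ and a fundamental class. Over an exceptional piece $\tau$ always lifts to $B$, since its Borel construction $BH'$ is rationally acyclic.

\begin{lemma}\label{close}
The manifold $T\times_{H'}S(V)$ bounds a compact oriented $T$-manifold having only types that occur on this boundary. Thus each exceptional piece lies in a closed structured manifold with no other exceptional piece.
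\end{lemma}
\begin{proof}
The manifold is equivariantly stably complex and of odd dimension. In such a manifold, consider a stratum whose group $K$ is maximal. Its orbit space is closed, stably complex and of odd dimension, and its normal data are classified by a map to $B(T/K)\times\prod B\mathrm U(\ell_i)$. This space has no odd complex bordism. Attaching the normal disk bundle over a null-bordism removes the stratum and creates no new type. Induct, and then use Lemma~\ref{straight}.
\end{proof}

By \eqref{layer} and Lemma~\ref{even}, the spaces $\cH(\cF):=H_d(\cU_\cF)$ depend only on $\cF$ and inject into each other. We view them as subspaces of their union. Then $\cH(\cF)=\sum_{s\in\cF}\cH(\gen s)$.

\begin{lemma}\label{divisible}
Suppose that $\cF$ contains no toral point type. Then every class in $\cH(\cF)$ is the fundamental class of a closed structured manifold with exceptional pieces, after enlarging $\cL$.
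\end{lemma}
\begin{proof}
Let $\mathcal R$ be the group of all such fundamental classes. Let $m(H)$ be the largest $m$ with $T[m]\subset H$. We show $\cH(\gen s)\subset\mathcal R$ for every finite type $s=(H,\rho)$ that is not a toral point type, by lexicographic induction on $(m(H),|H|)$. The induction hypothesis covers $\gen s\setminus s$. So, by Lemma~\ref{even}, we may assume that $s$ is toral and $d_s=2l\geq2$. Write $\rho=\chi_1\oplus\dots\oplus\chi_k\oplus\R^2$, where exactly $\chi_1,\dots,\chi_l$ are trivial.

Let $L$ be $H^{2l}(BG_s;\Z^w)$ modulo torsion. For $f\in L$, the product of $|H|f$ with the Thom class of $O_s$ is a class on $\cU$. Evaluating these classes defines a linear map $I$ from the union of all $\cH(\cF)$ to $\Hom(L,\Q)$. On a fundamental class, $I$ is integration over the orbit space of the corresponding part of the $H$-fixed set. It vanishes on $\cH(\gen t)$ unless the group of $t$ contains $H$, and it identifies $\cH(\gen s)/\cH(\gen s\setminus s)$ with $\Hom(L,\Q)$.

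We must show that $\Phi=I(\mathcal R\cap\cH(\gen s))$ is all of $\Hom(L,\Q)$. By Lemma~\ref{hurewicz}, $\Phi$ contains a subgroup of finite index in $\Hom(L,\Z)$. A divisible group has no proper subgroup of finite index. So it suffices to show that the image of $\Phi$ in $\Hom(L,\Q/\Z)$ contains the $p$-primary part, for every prime $p$.

\emph{Step 1: extending the group.} Put $m=m(H)$. The group $H/T[m]$ is cyclic, so there is $H_1\supset H$ of index $p$ with $H_1/T[m]$ cyclic. Extend all $\chi_j$ to $H_1$, in such a way that those which are trivial on $T[m]$ keep their kernel. The graph of these extensions gives a subgroup of order $p$ in the torus
\[
\mathbb T=(T\times T^k)/H\subset G_s.
\]
Choose a cocharacter $\gamma$ of $\mathbb T$ that maps the $p$-th roots of unity $\mu_p$ onto this subgroup. We also require that the degree $b_j$ on $\gamma$ of the $|H|$-th power of the $j$-th coordinate of $T^k$ is non-zero for all $j$. Fix $c$ such that $p^c$ divides no $b_j$.

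Let $\gamma'\equiv\gamma\bmod p^c$ and $r>c$. The preimage of $\gamma'(\mu_{p^r})$ in $T\times T^k$ is the graph of a representation $V=\chi_1'\oplus\dots\oplus\chi_k'$ of a group $H'\subset T$, with $H'/H\cong\Z_{p^r}$. By the choice of $c$, all $\ker\chi_j'$ lie in the preimage $H_c\subset H'$ of $\mu_{p^c}$. The group $H_c$ and the restriction of $V$ to it do not depend on $\gamma'$ or $r$. They define a point type $P$ and an exceptional piece. Let $N(\gamma')$ be the closed manifold given by Lemma~\ref{close}.

\emph{Step 2: the new types are smaller.} We have $m(H')=m$. Indeed, if $T[mq]\subset H'$ for a prime $q$, its image in $H'/H$ is killed by $q$, so $T[mq]\subset H_1$, which is false. Let $K$ be the stabilizer of a non-zero vector of $V$. If $K\subset H$, its type lies in $\gen s$. Otherwise $K$ meets $H_1\setminus H$. Then $K$ lies in the kernel of some $\chi_j'$ that is non-trivial on $T[m]$, and so $m(K)<m$.

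Put $N=N(\gamma')\sqcup-N(\gamma)$. The two exceptional orbits cancel in the layer of $P$, so $[N]\in\cH(\gen P\setminus P)$. By induction, we can move $[N]$ into $\cH(\gen s)$ by subtracting an element of $\mathcal R$ on which $I$ vanishes. Hence $I[N]\in\Phi$.

\emph{Step 3: the denominators.} On the $H$-fixed set of $N(\gamma')$, the torus $T/H$ acts freely except at one orbit. Its stabilizer is $\Z_{p^r}$, and its slice weights $w_1,\dots,w_l$ are prime to $p$. Regard $f\in L$ and $\omega=w_1\cdots w_l$ as polynomials in $\gamma'$. On that orbit, $f$ restricts to $f(\gamma')$ and the Thom class of the orbit to the unit $\omega(\gamma')$, both in $H^{2l}(B\Z_{p^r};\Z)=\Z_{p^r}$.

Choose $a\in\Z$ with $a\,\omega(\gamma')\equiv f(\gamma')$. Subtracting $a$ times the Thom class from $f$ leaves a class coming from the free part relative to its boundary, which has an integer integral. The Thom class has integral $p^{-r}$, up to a sign that does not depend on $\gamma'$. It follows that, modulo $\Hom(L,\Z)$,
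\[
\omega(\gamma)\omega(\gamma')\,I[N]\equiv\pm p^{-r}\delta_{\gamma'},\qquad\delta_{\gamma'}(f)=\omega(\gamma)f(\gamma')-\omega(\gamma')f(\gamma).
\]
If all $\delta_{\gamma'}$ vanish on $f$, then $f$ is a constant multiple of $\omega$, since the $\gamma'$ are Zariski dense. But by Lemma~\ref{even}, a non-zero $f$ restricts to a non-zero polynomial on $\mathbb T$ which is even in $w_1$, whereas $\omega$ is odd. So the $\delta_{\gamma'}$ span a subgroup of finite index in $\Hom(L,\Z)$. They do not depend on $r$, and letting $r$ grow proves the claim.
\end{proof}

Let $k$ be even, and let $W$ be a compact oriented $2n$-dimensional $T$-manifold with finite stabilizers. Its \emph{Witt class} in $W(\Q)$ is that of the intersection form on $H_k(W^*)$ modulo the radical. As $W^*$ is a rational homology manifold, this class is additive and invariant under bordism relative to the boundary.

\begin{lemma}\label{filling}
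Suppose that $X$ bounds a compact oriented $T$-manifold with finite stabilizers. Then, for suitable $\cL$, it bounds a structured manifold $W$ with exceptional pieces and a lift to $B$, extending the data on $X$. For even $k$, the Witt class of $W$ can be taken to be zero.
\end{lemma}
\begin{proof}
Let $W_1$ be a null-bordism without closed components. By Lemma~\ref{close}, we can cut out all orbits of toral point type and fill in differently. Let $\cL$ consist of the types of $U$ and $W_1$, and let $\cF$ be its finite part. Extend the structure to $W_1$ by Lemma~\ref{straight}. By Lemma~\ref{homB}, the class $[W_1]\in H_d(\cU^{fin},B)$ comes from $\cH(\cF)$. By Lemma~\ref{divisible}, it is cancelled by a closed manifold $N$ with exceptional pieces, after enlarging $\cL$.

For even $k$ we can also prescribe the Witt class of $N$. Consider the group of pairs (fundamental class, Witt class) in $\cH(\cF)\oplus W(\Q)$. It surjects onto the first summand. It also surjects onto the second one. To see this, let $T$ act on $S^{2k+1}\times S^1$ with weights $(a,1,\dots,1)$ on the first factor and by rotation on the second. There is one exceptional piece, with $H$ trivial. The orbit space is a weighted projective space with form $\gen{\pm a}$. So the cokernel $D$ is a quotient of both summands, and in particular divisible. The group $W(\Q)$ is the sum of $\Z$ and a group of exponent $4$ \cite{MH}. Hence $D=4D$ is cyclic and divisible, and therefore zero.

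Lift $\tau$ over the exceptional pieces of $N$ and remove them from $W_1\sqcup N$. What remains has class zero in $\Omega_d^{rel}$ by Lemma~\ref{hurewicz}. So it is bordant, relative to the boundary, to a manifold with a lift. Put the pieces back in.
\end{proof}

\section{A sufficient criterion for realizability}\label{suff}
Let $W$ be as in Lemma~\ref{filling}. We use surgery below the middle dimension in the following form (\cite[Theorem 1.2]{Wa}, \cite[Corollary 1]{K99}). Let $B'\to B\Or$ be a map from a connected complex with finite skeleta. A compact manifold of dimension $j\geq2$ with a normal $B'$-structure can be changed by finitely many surgeries in its interior so that its map to $B'$ is $\lfloor j/2\rfloor$-connected.

\begin{lemma}\label{below}
After a bordism relative to $X$, the following hold.
\begin{enumerate}
\item $H_j(W^*)\to H_j(Y)$ is an isomorphism for $j<k$ and onto for $j=k$.
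\item The orbit space $C$ of the free part has a $k$-connected normal map to a space $B'$ with finitely generated abelian fundamental group.
\item The kernel $\mathcal K$ of $H_k(W^*)\to H_k(Y)$ is spanned by boundaries of elements of $\pi_{k+1}(B',C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We ignore the exceptional pieces, whose removal changes homology only in degrees $\geq d-1$. Go through the finite types $s$ with $d_s\geq2$ in order of decreasing group order. The orbit space $\Sigma_s^*$ of the stratum retracts onto a compact manifold of dimension $d_s$. If it is empty, add a null-bordant sphere. By Lemma~\ref{finite} of the appendix, $\Sigma_s^*\to B_s$ factors through a space $B_s'$ with finite skeleta and the same twisted rational homology. Make $\Sigma_s^*\to B_s'$ $\lfloor d_s/2\rfloor$-connected by surgery.

Each of these surgeries extends to $W$. Indeed, make the section standard near the attaching sphere by Lemma~\ref{straight}, and attach the normal disk bundle over the handle, with its standard section and lift. This affects only types in $\gen s$, so the strata treated earlier do not change.

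Now filter $W_T\to B$ by subfamilies. By \eqref{layer}, the type $s$ contributes $H_{j-c_s}(B_s,\Sigma_s^*;\Q^w)$ to $H_j(B,W_T)$. For $d_s\geq2$, this group vanishes when
\[
j\leq\lfloor d_s/2\rfloor+c_s=k+\lfloor c_s/2\rfloor .
\]
For $d_s\leq1$, it vanishes when $j\leq k+1$, since $c_s\geq k+2$. So only the trivial type contributes in degrees $\leq k+1$, and it does so only in degree $k+1$.

Let $B'$ be the space $B_s'$ for the trivial type. We have shown that $H_j(B,W_T)=0$ for $j\leq k$, and that $H_{k+1}(B',C)\to H_{k+1}(B,W_T)$ is onto. The claims follow from the relative Hurewicz theorem and Lemma~\ref{homB}.
\end{proof}

\begin{lemma}\label{middle}
We can change $W$ in its interior, keeping it oriented and all stabilizers finite, so that for $j\leq k$ the map $H_j(X^*)\to H_j(W^*)$ is an isomorphism if $j$ is even, and $H_j(W^*)=0$ if $j$ is odd.
\end{lemma}
\begin{proof}
By Lemmas~\ref{cohU} and~\ref{factor}, $H_j(X^*)\to H_j(Y)$ is an isomorphism for even $j<d$. So the assertion already holds for $j<k$. The radical of the intersection form on $H_k(W^*)$ is the image of $H_k(X^*)$. For even $k$, it is thus a complement to $\mathcal K$. For odd $k$, it is zero by duality, since $H^{k-1}(W^*)\to H^{k-1}(X^*)$ is onto, and then $\mathcal K=H_k(W^*)$. In both cases the form on $\mathcal K$ is non-degenerate. It is skew or has Witt class zero, so it has a Lagrangian.

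By Lemma~\ref{below} and \cite[Theorem 1.1]{Wa}, a basis of the Lagrangian is represented by framed immersed $k$-spheres $z_i$ in $C$. The group $\pi_1(C)$ may be infinite, so we enlarge $C$ before applying the Whitney trick.

Let $C^+\subset W^*$ be the union of $C$ and the strata of codimension two. Their groups are cyclic and act by rotations, so $C^+$ is a smooth oriented manifold. The group $\pi=\pi_1(C^+)$ is a quotient of $\pi_1(C)$, hence finitely generated and abelian. The complement of $C^+$ has codimension at least $3$, so $H_1(C^+)=H_1(W^*)=0$. Thus $\pi$ is finite.

Let $\nu\in\Z[\pi_1(C)]$ be a sum of lifts of all elements of $\pi$. Wall's intersection numbers in $\Z[\pi]$ satisfy
\[
\lambda(\nu z_i,\nu z_j)=|\pi|\,(z_i\cdot z_j)\sum_{g\in\pi}g=0 .
\]
For a framed immersion $z$ we have $\mu(2z)=2\mu(z)+\lambda(z,z)$, and $2\mu(z)$ is the class of $\lambda(z,z)$. So the self-intersections $\mu(2\nu z_i)$ vanish too. As $k\geq3$, the spheres $2\nu z_i$ are regularly homotopic in $C^+$ to disjoint framed embeddings \cite[Theorem 5.2]{Wa}.

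These may cross the strata of codimension two, which we now move away. For such a type with group $H$, let $G'$ be the quotient by $H$ of the product of $T$ and the centralizer of $H$ in $\Or(2)$. It acts on $T\times_HD^2$ and on the disk $D^2/H$. Attach the associated disk bundles over the spaces $BG'$ to $BT$, using the classifying maps of the free $T$-actions over their boundaries. The resulting space $\mathcal Z$ is the orbit space of a $T$-space. The part of $W$ over $C^+$ is its pullback along a map $C^+\to\mathcal Z$ transverse to the zero sections, and every such transverse map yields a $T$-manifold with orbit space $C^+$.

Our spheres are homotopic into $C$, and $\pi_k(BT)=0$, so they are null-homotopic in $\mathcal Z$. Deform the map near them, so that it is constant on tubular neighborhoods and transverse elsewhere. This changes $W$ but not $W^*$. The spheres now lie in the free part, with trivial $T$-bundle, and we perform surgery on them.

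Since their classes have duals, the homology of $W^*$ below degree $k$ does not change. The group $H_k(W^*)$ is replaced by the orthogonal complement of the Lagrangian modulo the Lagrangian. This is the radical, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (1) implies (2). Removing a neighborhood of the one-skeleton shows that (2) implies (3). Assume (3), let $W$ be as in Lemma~\ref{middle}, and put $M=U\cup_XW$. This is a closed oriented $T$-manifold with one-skeleton $M_1$.

We claim that, in all degrees $j$, the group $H^j(W^*)$ vanishes for odd $j$ and restricts isomorphically to $H^j(X^*)$ for even $j$. For $j\leq k$ this is Lemma~\ref{middle}. For $j>k$, that lemma and duality identify $H^j(W^*)\cong H_{d-j}(W^*,X^*)$ with the kernel of
\[
H_{d-j-1}(X^*)\to H_{d-j-1}(W^*).
\]
This kernel is zero for odd $j$, and it is all of $H_{d-j-1}(X^*)\cong H^j(X^*)$ for even $j$.

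By Lemma~\ref{cohU} and the Mayer--Vietoris sequence, $H_T^*(M)$ consists of the classes in $H_T^*(U)$ whose restriction to $X^*$ has no odd part. Odd classes restrict injectively, so $H_T^*(M)=A$. As $A$ is free over $R$, we get $H^*(M)=A/R^+A$. Hence $M$ is connected and has no odd cohomology.
\end{proof}

\section{A necessary condition for realizability}\label{nec}
Put $G=T[2]$, and number the three non-zero classes of $\Z^2/2\Z^2$, that is, the non-trivial characters of $G$. In this section $n\geq4$ is arbitrary unless stated otherwise.

\begin{definition}\label{def:twist}
An \emph{even polygon} is a $2$-valent component $P$ of the subgraph of edges with labels in $2\Z^2$. Its \emph{kind} is $(a_1,a_2,a_3)$, where $a_i$ is the number of labels of class $i$ at any of its vertices. Choose signs for these labels. Let $\varepsilon_i(P)$ be the product of the signs in \eqref{conn}, over all edges $e$ of $P$, traversed in one direction, and all transverse edges $f$ of class $i$. The polygon is \emph{twisted} if some $\varepsilon_i(P)$ is $-1$.
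\end{definition}

An even polygon gives one circle in $(X^G)^*$. The normal bundle of $X^G$ there splits into isotypic bundles $\nu_i$ of rank $2a_i$, and $\varepsilon_i(P)$ is the orientation character of $\nu_i$ along the circle. So it is independent of all choices. Moreover $\varepsilon_1\varepsilon_2\varepsilon_3=1$, because $X$ is orientable.

\begin{theorem}\label{parity}
Suppose that $X$ bounds a compact oriented $T$-manifold $W$ with finite stabilizers. Then, for each kind and each $i$, the number of even polygons of that kind with $\varepsilon_i=-1$ is even.
\end{theorem}
\begin{proof}
Let $\Sigma$ be the union of the four-dimensional components of $W^G$ whose normal bundles $\nu_i$ have the ranks given by the kind. The stabilizer $H$ of a point of $\Sigma$ acts on the fibers of the $\nu_i$ and on the slice $S\cong\R^2$ in $\Sigma$. The four determinant characters have product $1$.

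If $H$ has no element of order $4$, it is the product of $G$ and a group of odd order, and all four characters are trivial. If $h\in H$ has order $4$, then $h^2$ acts by $-1$ on two of the $\nu_i$. On these, $h$ is an invariant complex structure, so their determinant characters are trivial. In either case, $H$ preserves the orientations of all $\nu_i$ if it preserves that of $S$.

Suppose that $H$ reverses the orientation of $S$. Its image in $\Or(2)$ is then $\Z_2$ or $\Z_2^2$. In the second case $H\supset T[4]$. This makes all three $\nu_i$ complex, contradicting the product formula. So $\Sigma^*$ is a compact surface, and its boundary consists of the circles of the even polygons and of mirror circles. Away from the mirrors, the orientation covers of the $\nu_i$ descend to double covers of $\Sigma^*$.

Along a mirror circle the stabilizer is constant and contains an element of order $4$. So two of the covers are trivial on a parallel curve. The third is trivial there as well, because $W$ is oriented and the curve is two-sided. Finally, the boundary curves of a compact surface add up to zero in homology modulo $2$. Evaluating the $i$-th cover on them gives the claim.
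\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Put $u_0=0$, $u_1=(1,2)$, $u_2=(2,1)$ and $r(a,b)=(-a,b)$. Let $\Gamma_0$ have vertices $p_i,q_i$ for $i=0,1,2$, and the following edges:
\begin{itemize}
\item an edge $p_ip_j$ with label $u_i-u_j$, for $i<j$;
\item an edge $q_iq_j$ with label $r(u_i-u_j)$, for $i<j$;
\item two edges $p_iq_i$ with labels $(2,0)$ and $(0,2)$, for each $i$.
\end{itemize}
Adjacent labels are independent and generate $\Z^2$. We have $u-r(u)\in\Z(2,0)$ and $u+r(u)\in\Z(0,2)$ for all $u$. So the connection of the product graph of $\C P^2\times S^4$ is compatible with these labels. The signs in \eqref{conn} are those of the product, except that two of them change along each edge labeled $(0,2)$. Hence $\Gamma_0$ is orientable.

The three double edges are twisted even polygons. Their kinds are distinct, since $(1,2)$, $(2,1)$ and $(1,-1)$ represent the three non-zero classes. Theorem~\ref{parity} therefore excludes condition (2) of Theorem~\ref{main}.

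For $n=4+m$ with $m\geq2$, multiply $\Gamma_0$ by the graph of $\C P^m$ with labels $v_i-v_j$. Take $v_0=0$, and let $v_1,\dots,v_m$ be generic vectors in one non-zero class modulo $2$. The even polygons of the product all lie over the vertex $v_0$. Again there are three of them, twisted and of distinct kinds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eight}]
For $n=4$, effectiveness forces the two transverse labels of an even polygon to lie in distinct classes, and their two signs $\varepsilon_i$ agree. So the condition is necessary by Theorem~\ref{parity}. Conversely, by Theorem~\ref{main} it suffices to show that $X$ bounds. The singular strata of the five-dimensional space $X^*$ have dimension $1$ or $3$. We remove one stratum after the other, by attaching normal disk bundles over null-bordisms.

A stratum of dimension $1$ is a circle, whose group $H$ acts faithfully on the normal space $\R^4$ by two non-trivial characters. Its normal data are determined by a component of the centralizer of $H$ in $\SO(4)$. This centralizer is connected unless the two characters are real and distinct. In that case $H=G$, and the centralizer $S(\Or(2)\times\Or(2))$ has two components. So every circle bounds a disk over which its normal data extend, except for those of the twisted even polygons. These we join in pairs of the same kind by annuli. The orientations can be matched, because a reflection in one normal plane commutes with the monodromy.

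The remaining singular strata are closed $3$-manifolds of codimension two. Each has a map to a space $BG'$, as in the proof of Lemma~\ref{middle}, and an orientation twisted by that of its normal bundle. Since $\Omega_j^{\SO}=0$ for $1\leq j\leq3$, the corresponding bordism group is $H_3(BG';\Z^w)$. If $|H|>2$, then $G'$ is a torus and this group vanishes. If $|H|=2$, then $G'\cong S^1\times(T^2\rtimes\Z_2)$, where $\Z_2$ swaps the factors and $w$ is the sign. We have
\[
H_3(\Z_2;\Z^w)=0,\qquad H_1\big(\Z_2;(\Z\oplus\Z[\Z_2])\otimes\Z^w\big)=0,
\]
so the group vanishes by the Serre spectral sequence.

We are left with a free action, that is, with a class in $\Omega_5^{\SO}(BT)=\Omega_5^{\SO}=\Z_2$, which is detected by $w_2w_3$. Let $\xi$ be the sum of the tautological line bundle over $\R P^2$ and $\R^3$, with $\Z_2\subset T$ acting by $-1$. Then $T\times_{\Z_2}D(\xi)$ is orientable and has finite stabilizers. Its boundary is free with orbit space $\R P(\xi)$. Here
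\[
H^*(\R P(\xi);\Z_2)=\Z_2[a,t]/(a^3,\,t^4+at^3),\qquad w=(1+a)^3(1+t)^3(1+t+a).
\]
Thus $w_2=at$ and $w_3=at^2+a^2t$, so $w_2w_3=a^2t^3\neq0$. Hence the non-zero class also bounds a manifold with finite stabilizers.
\end{proof}

\section{Appendix}
\subsection{Weights}
The next lemma is a relative form of the formality criterion in \cite[Section 12]{S77} and \cite{GNPR}.

\begin{lemma}\label{weights}
Let $f\colon Z\to Z'$ be a map of connected spaces with finite Betti numbers that commutes with self-maps $\phi$. Suppose that $H^{odd}(Z')=0$, and that $3^j$ is the only eigenvalue of $\phi$ on $H^{2j}(Z')$, $H^{2j}(Z)$ and $H^{2j+1}(Z)$. Let $g$ be a map from $Z'$ to a simply connected rational space of finite type. Then $gf$ factors up to homotopy through a simply connected rational space $Y$ whose cohomology maps isomorphically onto $H^{even}(Z)$.
\end{lemma}
\begin{proof}
Let $D$ be the algebra of polynomial forms on $Z$ or $Z'$. For $j\geq0$, let $D(j)$ consist of all $\eta\in D\otimes\Q[t]\otimes\Q[s,ds]$, where $dt=0$, such that
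\[
\eta|_{s=1}(t)=3^{-j}\phi(\eta|_{s=0})(t+1).
\]
The operator $h(t)\mapsto h(t)-3^{-j}\phi(h)(t+1)$ on $H^i(D)[t]$ is onto. Evaluation at $t=0$ identifies its kernel with the generalized eigenspace of $3^j$. So $\bigoplus_jD(j)$ is a commutative differential graded algebra, natural in $(D,\phi)$, and evaluation at $s=t=0$ is a quasi-isomorphism to $D$.

Let $\bar D$ be the subalgebra which consists, in each $D(j)$, of all elements of degree less than $2j$ and the cocycles of degree $2j$. For $Z'$, the map $\bar D\to D$ is a quasi-isomorphism. For $Z$, it induces the inclusion of $H^{even}(Z)$. Hence the map from the minimal model of the target of $g$ lifts, up to homotopy, to $\bar D(Z')$. Compose it with $\bar D(Z')\to\bar D(Z)$, and let $Y$ be the realization of the minimal model of $\bar D(Z)$. The correspondence between homotopy classes of maps and of algebra morphisms \cite{BG} gives the factorization.
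\end{proof}

\subsection{Finite approximations}
\begin{lemma}\label{finite}
Every map from a finite complex $\Sigma$ to $B_s$ factors through a connected complex $B_s'$ with finite skeleta, such that $B_s'\to B_s$ is an isomorphism on homology with coefficients in $\Q$ and in $\Q^w$. For the trivial type, $\pi_1(B_s')$ is abelian.
\end{lemma}
\begin{proof}
Since $Y$ and $\cU_\Q$ are simply connected, the Moore--Postnikov tower of $Y\to\cU_\Q$ consists of principal fibrations with fibers $K(\Q^a,j)$, $j\geq1$. Pull it back to $BG_s$, and inductively replace each $\Q^a$ by a lattice. Choose the lattice so large that both the $k$-invariant on the previous stage, which has finite skeleta, and the given lift on $\Sigma$ are integral. The limit $B_s'$ has finite skeleta, and $B_s'\to B_s$ is a rational equivalence on the fibers over $BG_s$. For the trivial type, $BG_s$ is simply connected, so $\pi_1(B_s')$ is a quotient of the first lattice.
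\end{proof}

\end{document}
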